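\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sg}{Sg}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\lin}{span}

\title{Parametric Polyhedra with at least $k$ Lattice Points:\\
Sharp Asymptotics for the Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sg_{\ge k}(A)$ be the set of vectors $b$ for which $Ax=b$ has at least $k$ non-negative integer solutions. Aliev, De Loera and Louveaux proved that this set is a finite union of translates of the semigroup $\sg(A)$, and that the set $\sg_{<k}(A)$ of $k$-holes is a finite union of translated subsemigroups. We determine how large these descriptions must be, for every matrix with a pointed cone.
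(1) The least number of translates for $\sg_{\ge k}(A)$ is asymptotic to $c\,k^{\alpha}(\log k)^{\beta-1}$, where $c>0$ and the exponents are read off from the faces of a polyhedral cone.
(2) The least number of translates for $\sg_{<k}(A)$ has exact order $k^{\omega}(\log k)^{\gamma-1}$, again with explicit exponents.
(3) For a matrix with $d$ rows, $O(k^{(d-1)/2})$ translates suffice for $\sg_{\ge k}(A)$, and this exponent is optimal. The same bound holds for the number of terms in a rational generating function of the whole set.
\end{abstract}

\noindent\textbf{Keywords:} lattice points in polyhedra, affine semigroups, vector partition functions, monomial ideals, equidistribution

\noindent\textbf{Mathematics Subject Classification:} 52C07; 11D07; 11P21; 05E40; 05A16

\section{Introduction}

Let $A\in\Z^{d\times n}$ have columns $a_1,\dots,a_n$, and let $\N=\Z_{\ge0}$. We write $P(b)=\{x\in\R^n: Ax=b,\ x\ge0\}$, $IP(b)=P(b)\cap\Z^n$ and $\phi(b)=|IP(b)|$. The semigroup $\sg(A)=A\N^n$ consists of the vectors with $\phi(b)\ge1$. More generally, each $k\ge1$ divides the integer points of $\cone(A)$ into the set $\sg_{\ge k}(A)$, where $\phi\ge k$, and the set $\sg_{<k}(A)$ of \emph{$k$-holes}. Throughout we assume
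\[
\ker A\cap\R^n_{\ge0}=\{0\},\qquad \ker A\ne\{0\}.
\]
This excludes only trivial cases, in which $\phi$ is identically $\infty$ or identically $1$ on $\sg(A)$. For $J\subseteq\{1,\dots,n\}$, let $\N^J$ be the set of vectors in $\N^n$ supported on $J$.

The structure theorem of Aliev, De Loera and Louveaux \cite[Theorem 1]{ADL} has two parts.
\begin{itemize}
\item[(i)] The vectors $x\in\N^n$ with $\phi(Ax)\ge k$ are the exponents of a monomial ideal $I^k(A)$. Consequently $\sg_{\ge k}(A)$ is a finite union of translates of $\sg(A)$.
\item[(ii)] The set $\sg_{<k}(A)$ is a finite union of sets of the form $p+A\N^J$.
\end{itemize}
Let $\mu_k$ be the least number of translates in (i), let $\nu_k$ be the number of minimal generators of $I^k(A)$, and let $\sigma_k$ be the least number of sets in (ii). The structure theorem says that these numbers are finite. This paper determines their growth in $k$.

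\subsection*{Motivation, prior and related work}

The numbers $\mu_k$, $\nu_k$ and $\sigma_k$ measure the output of any algorithm that computes these decompositions. The proof in \cite{ADL} rests on Dickson's lemma and gives no estimate for them. The case $k=1$ of (ii) is due to Hemmecke, Takemura and Yoshida \cite{HTY}.

Quantitative work on $\sg_{\ge k}(A)$ has followed other lines. The papers \cite{AHL,ADL} locate a translated cone inside this set, and T\'afula \cite{Taf} studies related questions for sumsets with multiplicities. For fixed $n$ and $k$, a short generating function for the part of $\sg_{\ge k}(A)$ in a box is computed in \cite{ADL}, and Nguyen and Pak \cite{NP} removed the box. The closest work is that of Woods \cite{Woods}, who described the level sets of $\phi$ for large $k$ when $d=1$. The passage to tight vectors in Section \ref{sec:cells} extends a reduction used there. We know of no earlier determination of the growth of $\mu_k$, $\nu_k$ or $\sigma_k$ for general $d$.

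Formulas of the shape $c\,k^a(\log k)^{b}$ are familiar from counting lattice points at which a polynomial is at most $k$; see the work of Sargos \cite{Sar} and Lichtin \cite{Lic}. As is customary there, we use monomial changes of variables, in a form that goes back to Hepp \cite{Hepp}. The generators counted by $\mu_k$, however, lie in a layer of bounded thickness. Their number has the order of the usual \emph{error term} in a lattice point problem, so an equidistribution argument is needed. The curvature required for it comes from the equality case of the Brunn--Minkowski inequality.

\subsection*{Our Results}

The exponents are determined by the cone
\[
M=\bigcap_{i=1}^n\cone(a_j:j\ne i),
\]
known in toric geometry as the moving cone \cite[Chapter 15]{CLS}. A vector $b$ lies in $M$ exactly when every coordinate has minimum $0$ on $P(b)$. We have $M\neq\{0\}$, because $Au^+=Au^-\in M$ for every $u\in\ker A$.

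By a \emph{face} of $M$ we always mean a nonzero face, possibly $M$ itself. For a face $G$ and $b\in\relint G$, let $F(G)$ be the set of indices $i$ such that $x_i$ is not identically zero on $P(b)$. This set does not depend on $b$. Put
\[
E(G)=\{u\in\ker A: u_i=0\text{ for }i\notin F(G)\},\qquad r(G)=\dim E(G)=\dim P(b)\ge1,
\]
and define
\[
\alpha=\max_G\frac{\dim G-1}{r(G)},\qquad \omega=\max_G\frac{\dim G}{r(G)}.
\]
The matrix $A$ is fixed and $k\to\infty$. Constants implied by $O$, $\gg$ and $\asymp$ may depend on $A$.

\begin{enumerate}
\item Our first result replaces the finiteness in (i) by an asymptotic formula. Let $\beta$ be the largest number of faces in a chain of faces that all attain $\alpha$.

\begin{theorem}\label{thm:gen}
There is a constant $c(A)>0$ such that
\[
\mu_k\sim c(A)\,k^{\alpha}(\log k)^{\beta-1},\qquad
\nu_k\sim c(A)\,k^{\alpha+1}(\log k)^{\beta-1}.
\]
In particular, $\mu_k$ is bounded if and only if $M$ is a ray, and then it is eventually constant.
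\end{theorem}

\item Second, we find the exact order of magnitude in (ii). Call $i,i'\in F(G)$ \emph{twins at $G$} if the functionals $u_i$ and $u_{i'}$ are positive multiples of each other on $E(G)$. For $G\subset G'$, say that $G$ \emph{splits} in $G'$ if some twins at $G$ are not twins at $G'$. Let $\gamma$ be the largest number of faces in a chain of faces that all attain $\omega$ and of which none splits in another.

\begin{theorem}\label{thm:holes}
We have $\sigma_k\asymp k^{\omega}(\log k)^{\gamma-1}$.
\end{theorem}

We do not know whether $\sigma_k$ also satisfies an asymptotic formula.

\item Third, the two theorems give the optimal growth rates in terms of the number of rows.

\begin{corollary}\label{cor}
\textup{(a)} We always have $\mu_k=O(k^{(d-1)/2})$ and $\nu_k=O(k^{(d+1)/2})$. Moreover, $\sigma_k=O(k^{d/2})$ for $d\ge3$, and $\sigma_k=O(k(\log k)^{d-1})$ for $d\le2$. For every $d$, each of these orders is attained.

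\textup{(b)} If $n\ge d+2$ and all $d\times d$ minors of $A$ are nonzero, then $\mu_k\sim c(A)\,k^{(d-1)/(n-d)}$ and $\sigma_k\asymp k^{d/(n-d)}$.
\end{corollary}

Section \ref{sec:ex} also treats two-way contingency tables and shows that every power of the logarithm occurs in Theorem \ref{thm:gen}.

\item Finally, we obtain a counterpart, for fixed $A$ and growing $k$, of the generating function results of \cite{ADL,NP}.

\begin{theorem}\label{thm:gf}
The numerator in
\[
\sum_{b\in\sg_{\ge k}(A)}t^b=\frac{H_k(t)}{(1-t^{a_1})\cdots(1-t^{a_n})}
\]
has $\asymp k^\alpha(\log k)^{\beta-1}$ terms. For fixed $A$, both $H_k$ and a smallest family of translates in \textup{(i)} can be computed in time $k^\alpha(\log k)^{O(1)}$.
\end{theorem}
\end{enumerate}

Sections \ref{sec:cells} and \ref{sec:shell} develop the common tools. The results are then proved in the order stated.

\section{Tight vectors and cells}\label{sec:cells}

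Let $P^i(b)=P(b)\cap\{x_i=0\}$, and put
\[
f_i(b)=|P^i(b)\cap\Z^n|=\phi(b)-\phi(b-a_i),\qquad f=\min_i f_i .
\]
Call $b$ \emph{tight} if $f(b)>0$. The tight vectors form a semigroup $T\subset M$, which contains a positive multiple of every rational vector of $M$. If $b\in\sg(A)$ and $z$ is the coordinatewise minimum of $IP(b)$, then
\begin{equation}\label{eq:reduce}
b-Az\in T,\qquad IP(b)=z+IP(b-Az).
\end{equation}
Note also that $|x|\asymp|b|$ for $x\in P(b)$.

Let $P(b;I)$ be the polyhedron obtained from $P(b)$ by dropping the inequalities $x_i\ge0$, $i\in I$. We use two standard facts. They also apply to $P^i(b)$, by deleting a column.
\begin{itemize}
\item[(F1)] If $P(b;I)$ and $P(b';I)$ are nonempty, their Hausdorff distance is $O(|b-b'|)$ \cite{Hof}.
\item[(F2)] If $P(b;I)$ contains an integer point $x^0$, then each $x\in P(b;I)$ is within $O(1)$ of an integer point of $P(b;I)$. Indeed, as in \cite{CGST}, write $x-x^0$ as a non-negative combination of at most $n$ sign-compatible circuits and round the coefficients down.
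\end{itemize}
Let $B$ be the unit ball of $\ker A$. For a polytope $Q$ in a translate of $\ker A$, the volume of $Q+B$ in that translate is comparable to the number of unit balls needed to cover $Q$. Hence (F2) gives
\begin{equation}\label{eq:vol}
\phi(b)\asymp\vol(P(b)+B),\qquad f_i(b)\asymp\vol(P^i(b)+B)\qquad(b\in T).
\end{equation}

\begin{lemma}\label{lem:Z}
For $b\in T$ let $Z(b)=\{z\in\N^n:\phi(b+Az)=\phi(b)\}$. Only finitely many sets occur as $Z(b)$. Each is a finite union of sets $z+\N^J$, and the set of $b$ for which it occurs is definable in Presburger arithmetic.
\end{lemma}

\begin{proof}
We have $z\notin Z(b)$ if and only if $Ax=b$ has an integer solution with $x\ge-z$ and $x\not\ge0$. Given such an $x$ and $x^0\in IP(b)$, write $x-x^0$ as a sign-compatible sum of elements of the Graver basis of $A$ \cite{GBCP}. Their entries are bounded in absolute value by an integer $D=D(A)$. Add them to $x^0$ one at a time. The first point that leaves $\N^n$ has coordinates at least $-\min(z_i,D)$. So membership of $z$ in $Z(b)$ depends only on the numbers $\min(z_i,D)$. All assertions follow.
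\end{proof}

For a face $G$ of $M$, the set $F(G)$ indexes the columns in the smallest face of $\cone(A)$ containing $G$. Thus $\widehat G=M\cap\cone(a_i:i\in F(G))$ is a face of $M$ that contains $G$ and has $F(\widehat G)=F(G)$. Call $G$ \emph{full} if $G=\widehat G$. The cone $M$ is full. So is every face attaining $\alpha$ or $\omega$, since $r(\widehat G)=r(G)$.

\begin{lemma}\label{lem:full}
Let $G$ be full and $b\in\relint G$. Then $P^i(b)$ is a facet of $P(b)$ for every $i\in F(G)$, so the facets correspond to the twin classes at $G$. For each twin class $K$ there is a nonzero vector $w_K\in A\N^K\cap\lin G$.
\end{lemma}

\begin{proof}
Let $x^0_i$ be the norm of the functional $u_i$ on $E(G)$. It is positive exactly for $i\in F(G)$, because for these indices $x_i$ takes both zero and positive values on $P(b)$. The polytope $P(Ax^0)=(x^0+E(G))\cap\R^n_{\ge0}$ contains the unit ball of $x^0+E(G)$ centred at $x^0$. Every hyperplane $x_i=0$ with $i\in F(G)$ touches this ball, and therefore defines a facet. In particular $Ax^0\in\widehat G=G$. For small $\eta>0$ we have $b-\eta Ax^0\in G$, and
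\[
P^i(b)\supseteq\eta P^i(Ax^0)+P^i(b-\eta Ax^0).
\]
So $P^i(b)$ is a facet.

Multiplying the $x_i^0$, $i\in K$, by a common factor close to $1$ moves one facet slightly and keeps $Ax^0$ in $G$. Hence $\sum_{i\in K}x^0_ia_i\in\lin G$. The coefficients have rational ratios, so a suitable multiple serves as $w_K$.
\end{proof}

Let $\Lambda=\{\lambda\in\Z^q:\lambda_1>\dots>\lambda_q\ge1\}$, where $q\ge0$. A \emph{cell} is a subset of $T$ of the form
\[
\{b(\lambda)=b_0+\lambda_1v_1+\dots+\lambda_qv_q:\lambda\in\Lambda\},
\]
with linearly independent $v_j\in M\cap\Z^d$, such that
\begin{itemize}
\item[(C1)] $P(\sum_jx_jv_j)=\sum_jx_jP(v_j)$ for all real $x_j\ge0$;
\item[(C2)] $\phi(b(\lambda))$ and all $f_i(b(\lambda))$ are polynomials in $\lambda$, written $\phi(\lambda)$ and $f_i(\lambda)$.
\end{itemize}
Given a cell, let $G_j$ be the face of $M$ with $v_1+\dots+v_j$ in its relative interior, and put
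\[
r_j=r(G_j),\qquad r_{ij}=\dim P^i(v_1+\dots+v_j).
\]
The $G_j$ form a chain. Since $G_j$ contains $v_1,\dots,v_j$, we have $\dim G_j\ge j$. By Lemma \ref{lem:full},
\begin{equation}\label{eq:rij}
\text{if $G_j$ is full, then}\quad r_{ij}=\begin{cases}r_j-1,&i\in F(G_j),\\ r_j,&i\notin F(G_j).\end{cases}
\end{equation}

\begin{lemma}\label{lem:cells}
\textup{(a)} $T$ is a finite disjoint union of cells, on each of which $Z(b)$ is constant.

\textup{(b)} For every chain of faces of $M$ there is a cell with $\dim G_j=j$ for all $j$, such that the chain is a subchain of $G_1,\dots,G_q$ ending in $G_q$.
\end{lemma}

\begin{proof}
Choose a finite central arrangement of rational hyperplanes such that every cone generated by columns of $A$ is a union of its relatively open regions. A vector partition function agrees with a quasi-polynomial on each closed chamber \cite{Stu,SV}. So $\phi$ and the $f_i$ are quasi-polynomials on each region, with a common period $m$. A linear programming basis that is optimal for one $b$ in a region stays feasible, and hence optimal, on the closure of that region. The support function of $P(b)$ is therefore linear in $b$ there. This gives (C1) for vectors in such a closure.

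(a) Sort the elements of $T$ by region, by residue modulo $m\Z^d$, and by $Z(b)$. Each class is Presburger definable. It is therefore a finite disjoint union of sets $b_0+\N v_1+\dots+\N v_q$ with linearly independent $v_j$ \cite{GS,ES}. The $v_j$ lie in the closure of the region, and so in $M$. Shift $b_0$ so that the coefficients start at $1$. Then subdivide according to the weak ordering of the coefficients, replacing generators with equal coefficients by their sum.

(b) Refine the chain to a flag with one face in each dimension $1,\dots,q$, where $q$ is the dimension of its largest member. Choose an integer vector $w_j$ in the relative interior of the $j$th face, and put $v_j=w_1+\eta w_2+\dots+\eta^{j-1}w_j$. For small rational $\eta>0$, no hyperplane of the arrangement strictly separates two of the $v_j$. Their positive combinations then lie in one region. Scale the $v_j$ into $T\cap m\Z^d$ and take $b_0=0$.
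\end{proof}

Cells with $q=0$ are single points and do not affect our estimates. On the other cells we use the coordinates
\[
y_j=\lambda_{j+1}/\lambda_j\in(0,1]\quad(1\le j\le q),\qquad\text{where }\lambda_{q+1}=1 .
\]
Thus $\lambda_j=(y_j\cdots y_q)^{-1}$. Let $Y\subseteq[0,1]^q$ be the closure of the set of points $y$ coming from $\Lambda$.

\begin{lemma}\label{lem:mono}
On each cell there are polynomials $U$, $U_i$, positive on $Y$, with
\begin{equation}\label{eq:mono}
\phi(\lambda)=U(y)\prod_jy_j^{-r_j},\qquad f_i(\lambda)=U_i(y)\prod_jy_j^{-r_{ij}}.
\end{equation}
Moreover, there are $c>0$ and an integer $m\ge1$ such that for $\lambda\in\Lambda$
\begin{align}
\phi(\lambda+me_1)&\ge(1+c/\lambda_1)\,\phi(\lambda),\label{eq:up}\\
\phi(\lambda+s(e_1+\dots+e_j))&\le(1+O(s/\lambda_j))\,\phi(\lambda)\qquad\text{if }0\le s=O(\lambda_j).\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
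By \eqref{eq:vol}, (F1) and (C1), $\phi(\lambda)$ is comparable to the volume of $Q=B+\sum_j\lambda_jP(v_j)$. Put $B_j=B\cap E(G_j)$ and $B_{q+1}=B$. For each $j\le q+1$, the body $Q$ contains a translate of a fixed positive multiple of $\lambda_jB_j$. By convexity, the same holds for $\sum_{j\le q+1}\lambda_jB_j$. Also, $Q$ lies in a translate of a fixed multiple of this sum. With $r_0=0$ we get
\[
\phi(\lambda)\asymp\prod_j\lambda_j^{r_j-r_{j-1}}=\prod_jy_j^{-r_j}.
\]
So $U$ is a Laurent polynomial that lies between two positive constants at all points coming from $\Lambda$. These include all $(1/m_1,\dots,1/m_q)$ with integers $m_j\ge2$. Letting one $m_j$ tend to infinity at a time shows that $U$ has no negative exponents. The same proof works for $f_i$. Indeed, $x_i$ has minimum $0$ on each $P(v_j)$, so (C1) holds for $P^i$ too.

By \eqref{eq:mono}, every monomial of $\phi(\lambda)$ is $O(\phi(\lambda))$ on $\Lambda$. This gives \eqref{eq:down}.

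For \eqref{eq:up}, choose $m$ such that $IP(mv_1)$ contains two points $u\ne u'$, and let $X=IP(b(\lambda))$. Then $IP(b(\lambda)+mv_1)$ contains $(X+u)\cup(X+u')$. The size of this union is at least $|X|$ plus the number of lines of direction $u-u'$ that meet $X$. Each such line contains $O(\lambda_1)$ points of $X$.
\end{proof}

For $\tau\in\N^q$, the \emph{box} $\Lambda(\tau)$ consists of the $\lambda\in\Lambda$ with $2^{-\tau_j-1}<y_j\le2^{-\tau_j}$ for all $j$. On it,
\[
\lambda_j\asymp L_j:=2^{\tau_j+\dots+\tau_q},\qquad \phi(\lambda)\asymp2^{r\cdot\tau},\quad\text{where }r\cdot\tau=\sum_jr_j\tau_j .
\]
Fix $\lambda_2,\dots,\lambda_q$ and the residue of $\lambda_1$ modulo $m$, and apply \eqref{eq:up}. For all $a>0$ and $0<\eta=O(1)$ this gives
\begin{equation}\label{eq:count}
|\{\lambda\in\Lambda(\tau):a\le\phi(\lambda)\le(1+\eta)a\}|=O\big((1+\eta L_1)L_2\cdots L_q\big).
\end{equation}

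\section{A thin shell containing the generators}\label{sec:shell}

Call $b$ a \emph{generator} if $\phi(b-a_i)<k\le\phi(b)$ for all $i$, that is, if
\begin{equation}\label{eq:gen}
0\le\phi(b)-k<f(b).
\end{equation}
Generators are tight. The translates $b+\sg(A)$ at the generators cover $\sg_{\ge k}(A)$, and every decomposition as in (i) must use them. So there are exactly $\mu_k$ generators. For a constant $C_0$, put
\[
S_k=\{b\in T\setminus\{0\}:k\le\phi(b)\le k(1+C_0/|b|)\},\qquad N_k=k^\alpha(\log k)^{\beta-1}.
\]

\begin{lemma}\label{lem:inshell}
Let $b\in T$ and $\phi(b-a_i)<k\le\phi(b)$, and suppose that $x_i\gg|b|$ for some $x\in P(b)$. Then $b\in S_k$, provided $C_0$ and $k$ are large in terms of $A$ and the implied constant.
\end{lemma}

\begin{proof}
The body $P(b)+B$ contains the pyramid with apex $x$ and base $(P^i(b)+B)\cap\{x_i=0\}$. Its height is at least $x_i$. The volume of the base, in its own dimension, is at least $\frac12\vol(P^i(b)+B)$. So \eqref{eq:vol} gives $x_if_i(b)=O(\phi(b))$, and hence $\phi(b)-k<f_i(b)=O(\phi(b)/|b|)$. Since $\phi(b)\ge k$ forces $|b|\to\infty$ with $k$, the claim follows.
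\end{proof}

We fix $C_0$ large enough for the applications of this lemma below. Every $x\in P(b)$ has a coordinate $\gg|b|$, so all generators lie in $S_k$ for large $k$.

In a cell, put $\delta_j=\alpha r_j-(j-1)$. Then $\delta_j\ge0$, because $\dim G_j\ge j$. Call $j$ \emph{critical} if $\delta_j=0$. In that case $\dim G_j=j$ and $G_j$ attains $\alpha$. So a cell has at most $\beta$ critical indices.

\begin{lemma}\label{lem:shell}
We have $|S_k|=O(N_k)$. For a given cell, the number of its points in $S_k$ is
\begin{itemize}
\item[\textup{(a)}] $o(N_k)$, if the cell has fewer than $\beta$ critical indices;
\item[\textup{(b)}] $O(\eps^{\delta_0}N_k)$ for a constant $\delta_0>0$, if we require $y_j<\eps$ for some non-critical $j$;
\item[\textup{(c)}] $o(N_k)$, if we require $y_j\gg1/\log k$ for some critical $j$.
\end{itemize}
\end{lemma}

\begin{proof}
A box meeting $S_k$ has $r\cdot\tau=\log_2k+O(1)$. For large $k$ we have $|b(\lambda)|\asymp L_1$ on it. By \eqref{eq:count}, it contributes
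\begin{equation}\label{eq:box}
O(L_2\cdots L_q)=O\big(2^{\sum_j(j-1)\tau_j}\big)=O\big(k^\alpha2^{-\delta\cdot\tau}\big).
\end{equation}
Suppose there are $p\ge1$ critical indices. For given non-critical $\tau_j$ there are $O((\log k)^{p-1})$ choices of the critical ones. The sum over the non-critical $\tau_j$ converges geometrically. If $p=0$, then $\delta\cdot\tau\gg\log k$ and the total is $o(k^\alpha)$. This proves the first claim, (a) and (b).

In (c), one critical $\tau_j$ is $O(\log\log k)$. For $p\ge2$ this replaces a factor $\log k$ by $\log\log k$. For $p=1$ it forces $\delta\cdot\tau\gg\log k$.
\end{proof}

\section{Proof of Theorem \ref{thm:gen}: Counting generators by equidistribution}

We first show that $\nu_k=k\mu_k+o(kN_k)$. A vector $x\in\N^n$ is the exponent of a minimal generator of $I^k(A)$ if and only if $b=Ax$ satisfies $\phi(b)\ge k$, and $\phi(b-a_i)<k$ whenever $x_i>0$. Such a $b$ is tight, and it lies in $S_k$ by Lemma \ref{lem:inshell}. If $b$ is a generator, all $\phi(b)=k+o(k)$ points of $IP(b)$ qualify. Otherwise $\phi(b-a_i)\ge k$ for some $i$. Then only points with $x_i=0$ can qualify, and there are $f_i(b)\le\phi(b)-k=o(k)$ of them. These estimates are uniform on $S_k$, and $|S_k|=O(N_k)$. So it remains to prove the formula for $\mu_k$.

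\subsection{The case $\alpha=0$}

Here $M$ is a ray and $\beta=1$. Let $v\in M$ generate the group spanned by $T$, so that $sv\in T$ for all large integers $s$. Put $\rho=\dim P(v)$. The functions $\phi(sv)$ and $f_i(sv)$ are the Ehrhart functions of $P(v)$ and $P^i(v)$. By Lemma \ref{lem:full}, the proper faces among the $P^i(v)$ are exactly the facets of $P(v)$.

The affine hull of $P^i(v)$ contains an integer point, namely the difference of integer points of $(s+1)P^i(v)$ and $sP^i(v)$. McMullen \cite{McM} proved that the coefficient of $s^j$ in an Ehrhart quasi-polynomial is constant if the affine hull of every $j$-face contains an integer point. Hence
\[
\phi(sv)=c_0s^\rho+c_1s^{\rho-1}+O(s^{\rho-2}),\qquad f(sv)=c_2s^{\rho-1}+O(s^{\rho-2}),
\]
with $c_0,c_2>0$. In particular $\phi(sv)$ is eventually strictly increasing.

For large $s$, the number $\max_i\phi(sv-a_i)=\phi(sv)-f(sv)$ is positive. By \eqref{eq:reduce} it equals $\phi(s'v)$ for an integer $s'\ge0$. Comparing the expansions gives $s-s'\to c:=c_2/(\rho c_0)$. So $c$ is a positive integer, and $s'=s-c$ for large $s$. Thus, for large $k$, the generators are the $sv$ with $\phi((s-c)v)<k\le\phi(sv)$. There are exactly $c$ of them.

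\subsection{The case $\alpha>0$}

We show that in every cell with $\beta$ critical indices, the number of generators divided by $N_k$ has a positive limit. Lemmas \ref{lem:cells}(a) and \ref{lem:shell}(a) then show that $\mu_k/N_k$ converges. The limit is positive because Lemma \ref{lem:cells}(b) provides such a cell.

Fix such a cell. Let $h$ and $g$ be its smallest and largest critical indices, and put $\rho=r_h$. Then $h-1=\alpha\rho$, so $h\ge2$. Write $\lambda=(\xi,\lambda')$ with $\xi=(\lambda_1,\dots,\lambda_h)$, and let
\[
V(x)=\vol_\rho\big(x_1P(v_1)+\dots+x_hP(v_h)\big),\qquad x\in\R^h_{>0}.
\]
By Minkowski's theorem on mixed volumes, $V$ is a homogeneous polynomial of degree $\rho$ with non-negative coefficients. Since $P(v_1)$ is not a point, $\partial_1V>0$.

\begin{lemma}\label{lem:V}
\textup{(a)} The hypersurface $\{x\in\R^h_{>0}:V(x)=1\}$ contains no segment.

\textup{(b)} The part of $\phi(\xi,\lambda')$ of highest degree in $\xi$ is $V(\xi)R(\lambda')$, where
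\begin{equation}\label{eq:R}
R(\lambda')=U'(y_{h+1},\dots,y_q)\prod_{j>h}y_j^{\rho-r_j}
\end{equation}
and $U'$ is a polynomial that is positive on $Y$.
\end{lemma}

\begin{proof}
(a) Suppose $V$ is constant on $[x,x']$, and put $b=\sum x_jv_j$, $b'=\sum x'_jv_j$. By (C1), the polytopes $P(b)$ and $P(b')$ give equality in the Brunn--Minkowski inequality. They are therefore homothetic \cite{Sch}. They have the same volume, so they are translates. Every coordinate has minimum $0$ on both, so they coincide. Hence $b=b'$ and $x=x'$.

(b) By \eqref{eq:mono}, the degree of $\phi$ in $\xi$ is at most $\rho$. Let $F=F(G_h)$, and let $\mathcal L$ be the lattice generated by the $a_i$, $i\in F$. Fix strictly decreasing positive integer vectors $\xi$ and $\lambda'$. Let $s\to\infty$ through integers with $sv_1,\dots,sv_h\in\mathcal L$. Every $x\in IP(b(s\xi,\lambda'))$ satisfies
\[
b_0+\sum_{j>h}\lambda_jv_j-\sum_{i\notin F}x_ia_i\in\mathcal L .
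\]
This condition involves only $\lambda'$. It has finitely many non-negative integer solutions $(x_i)_{i\notin F}$, because some linear functional vanishes on the columns in $F$ and is positive on the others.

Fix one solution. The remaining coordinates range over the points of a coset of $E(G_h)\cap\Z^n$ in a polytope. For large $s$ this polytope is nonempty, since $\sum\xi_jv_j$ lies in the relative interior of $\cone(a_i:i\in F)$. By (F1), it is at bounded Hausdorff distance from $sP(\sum\xi_jv_j)$. So it contains $(c+o(1))V(\xi)s^\rho$ points of the coset, where $c$ depends only on $F$.

The part of degree $\rho$ therefore has the form $V(\xi)R(\lambda')$ on a Zariski dense product set, and hence identically. Multiplying it by $\prod_jy_j^{r_j}$ gives $U|_{y_h=0}$. Setting $y_1=\dots=y_{h-1}=1/2$ yields \eqref{eq:R} and the positivity of $U'$.
\end{proof}

Fix $0<\eps<1/2$. From now on, constants may depend on $\eps$. Put
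\[
\Gamma=\{x\in\R^h_{>0}:\eps\le x_{j+1}/x_j<1\text{ for }j<h\},\qquad s=s(\lambda')=(k/R(\lambda'))^{1/\rho}.
\]
Call $\lambda'$ \emph{admissible} if $y_j\ge\eps$ for all non-critical $j>h$, $y_j\le1/\log k$ for all critical $j>h$, and $\lambda_{h+1}\le s/\log k$. Let $\mu_k(\eps)$ be the number of generators in the cell with $\xi\in\Gamma$ and $\lambda'$ admissible.

By \eqref{eq:mono} and \eqref{eq:R}, a point of $S_k$ with $\xi\in\Gamma$ has $\xi_j\asymp s$ for all $j$. So every generator not counted by $\mu_k(\eps)$ falls under (b) or (c) of Lemma \ref{lem:shell}. The constant in (b) is independent of $\eps$. It therefore suffices to prove that $\mu_k(\eps)/N_k$ has a positive limit for each $\eps$.

Let $\bar y$ be the list of the non-critical $y_j$ with $j>h$. For admissible $\lambda'$, the tail $(\lambda_{g+1},\dots,\lambda_q)$ takes finitely many values. The other entries of $\bar y$ lie in $[\eps,1]$. We let $\bar y$ range over the compact set described by these two conditions.

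\begin{lemma}\label{lem:equi}
There is a positive continuous function $\kappa$ such that, uniformly for admissible $\lambda'$, the number of generators $b(\xi,\lambda')$ with $\xi\in\Gamma$ is $(\kappa(\bar y)+o(1))\,s^{h-1}$.
\end{lemma}

\begin{proof}
By compactness, it suffices to treat a sequence of pairs $(k,\lambda')$ with $k\to\infty$ along which $\bar y$ converges. Then $s\to\infty$. The relevant points $x=\xi/s$ lie in a fixed compact subset of $\overline\Gamma\setminus\{0\}$. For large $k$, every integer $\xi\in\Gamma$ in this range gives a point of the cell, and all its critical $y_j$ are $O(1/\log k)$.

Put $V_k(x)=\phi(sx,\lambda')/k$. The monomials of $\phi$ of degree less than $\rho$ in $\xi$ correspond to the monomials of $U$ divisible by $y_h$. So $V_k\to V$ coefficientwise, by Lemma \ref{lem:V}(b). Next, \eqref{eq:mono} gives
\[
\frac{s f_i(\lambda)}{k}=\frac{V_k(x)}{x_1}\,\frac{U_i(y)}{U(y)}\prod_jy_j^{\,r_j-1-r_{ij}} .
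\]
By \eqref{eq:rij}, the exponent of a critical $y_j$ is $0$ if $i\in F(G_j)$, and $-1$ otherwise. So the expression tends to infinity for $i\notin F(G_h)$. For $i\in F(G_h)$, the critical variables occur only in $U_i/U$. Replacing them by $0$ changes the expression by $o(1)$. It also gives a point of $Y$, since $Y$ contains every point of $[0,1]^q$ that has $y_g=0$ and whose later entries come from an integer tail. Hence
\[
sf(\lambda)/k=W(x,\bar y)+o(1)
\]
with a positive continuous function $W$. Condition \eqref{eq:gen} becomes
\begin{equation}\label{eq:layer}
0\le s\,(V_k(x)-1)<W(x,\bar y)+o(1).
\end{equation}

Write $\tilde x=(x_2,\dots,x_h)$. The set $\Gamma\cap\{V=1\}$ is a graph $x_1=\psi(\tilde x)$ over a bounded semialgebraic set $\Omega$ with nonempty interior. The function $\psi$ is analytic near $\overline\Omega$. By the implicit function theorem, the nearby part of $\{V_k=1\}$ is the graph of a function $\psi_k$, and $\psi_k\to\psi$ in $C^2$. Apart from $o(s^{h-1})$ points coming from the boundary of $\Omega$, the solutions of \eqref{eq:layer} are the $\xi\in\Z^h$ with $\tilde\xi/s\in\Omega$ and
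\[
0\le\xi_1-s\psi_k(\tilde\xi/s)<\theta(\tilde\xi/s)+o(1).
\]
Here $\theta$ is $W/\partial_1V$, evaluated on the graph of $\psi$ and at the limit of $\bar y$. An interval of length $\theta$ whose left end is uniformly distributed modulo $1$ contains $\theta$ integers on average. So the lemma holds with $\kappa=\int_\Omega\theta$, once we show that the pairs $(\tilde\xi/s,\ s\psi_k(\tilde\xi/s))$ become equidistributed in $\Omega\times\R/\Z$.

By Weyl's criterion it suffices to show, for every box $Q\subset\Omega$ and integer $m\ne0$, that
\begin{equation}\label{eq:weyl}
s^{1-h}\sum_{\tilde\xi\in sQ\cap\Z^{h-1}}\exp\big(2\pi\mathrm i\,m\,s\,\psi_k(\tilde\xi/s)\big)\longrightarrow0 .
\end{equation}
Fix $\ell$ and cut the sum into runs of $\ell$ consecutive values of $\xi_2$. On each run, $s\psi_k(\tilde\xi/s)$ is linear up to $o(1)$, with slope $\partial_2\psi$ evaluated at the start of the run. So the upper limit of the modulus in \eqref{eq:weyl} is at most
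\[
\int_Q\Big|\frac1\ell\sum_{l=0}^{\ell-1}\exp\big(2\pi\mathrm i\,m\,l\,\partial_2\psi(\tilde x)\big)\Big|\,d\tilde x .
\]
By Lemma \ref{lem:V}(a), the analytic function $\partial_2\psi$ is not constant on any segment parallel to the $x_2$-axis. It is therefore irrational almost everywhere. By dominated convergence, the integral tends to $0$ as $\ell\to\infty$.
\end{proof}

Since $s^{h-1}=(k/R(\lambda'))^\alpha$, Lemma \ref{lem:equi} gives
\[
\mu_k(\eps)\sim k^\alpha\sum_{\lambda'\text{ admissible}}\kappa(\bar y)\,R(\lambda')^{-\alpha}.
\]
If $\beta=1$, then $g=h$. The sum is then finite, positive and independent of $k$ for large $k$, and we are done.

Let $\beta\ge2$, and fix one of the finitely many tails $(\lambda_{g+1},\dots,\lambda_q)$. The remaining variables $\lambda_{h+1},\dots,\lambda_g$ are at least $\log k$. Changing them by at most $1$ changes each $\log y_j$ by $o(1)$. So the sum is asymptotic to the corresponding integral. We have
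\[
d\lambda_{h+1}\cdots d\lambda_g=\lambda_{g+1}^{g-h}\prod_{h<j\le g}y_j^{h-j}\,\frac{dy_j}{y_j},\qquad
\alpha(r_j-\rho)+h-j=\delta_j .
\]
By \eqref{eq:R}, the integral is a positive constant times
\[
\int\kappa(\bar y)\,U'(y)^{-\alpha}\prod_{h<j\le g}y_j^{\delta_j}\,\frac{dy_j}{y_j}.
\]
We may set the critical variables in $U'$ equal to $0$, at the cost of a factor $1+o(1)$. The non-critical variables range over $[\eps,1]$ and contribute a positive constant. The $\beta-1$ critical variables, in the coordinates $\tau_j=-\log y_j$, carry Lebesgue measure and range over
\[
\tau_j\ge\log\log k,\qquad\sum r_j\tau_j\le\log k+O(\log\log k).
\]
The volume of this region is asymptotic to $(\log k)^{\beta-1}/((\beta-1)!\prod r_j)$, with the product taken over the critical $j>h$. Hence $\mu_k(\eps)/N_k$ has a positive limit. Theorem \ref{thm:gen} is proved. \qed

\section{Proof of Theorem \ref{thm:holes}: Covering the $k$-holes}

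A \emph{piece} is a set $p+A\N^J$ contained in $\sg_{<k}(A)$. In this section we put $\delta_j=\omega r_j-j\ge0$, and we call $j$ \emph{critical} if this number vanishes. Then $G_j$ attains $\omega$, and $\lin G_j=\lin(v_1,\dots,v_j)$. For such faces we scale the vectors $w_K$ of Lemma \ref{lem:full} to be integer combinations of $v_1,\dots,v_j$.

\subsection{The upper bound}

By part (ii) of the structure theorem with $k=1$, the set $\sg_{<1}(A)$ is a union of $O(1)$ pieces. By \eqref{eq:reduce}, every other $k$-hole lies in $b+AZ(b)$ for a tight $b$ with $\phi(b)<k$. Fix a cell from Lemma \ref{lem:cells}(a), and one of the sets $z+\N^J$ that make up $Z(b)$ on it. We must cover the sets
\begin{equation}\label{eq:basic}
b(\lambda)+Az+A\N^J,\qquad\phi(\lambda)<k .
\end{equation}
Each of them is a piece. When a face splits, the next lemma lets us merge many of them.

\begin{lemma}\label{lem:split}
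Let $j<l$ be critical, and suppose that $G_j$ splits in $G_l$. There are a twin class $K$ at $G_l$ and a constant $C$ such that
\[
\phi(b(\lambda)+Az+Au)\le(1+Cy_j)\,\phi(\lambda)\qquad\text{for all }\lambda\in\Lambda,\ u\in\N^{J\cup K}.
\]
\end{lemma}

\begin{proof}
Since $z+\N^J\subseteq Z(b(\lambda))$, we have
\begin{equation}\label{eq:relax}
P(b(\lambda)+Az;J)\cap\Z^n=z+IP(b(\lambda))\qquad(\lambda\in\Lambda).
\end{equation}
Replace $\lambda$ by a large multiple, rescale, and use (F1) and (F2). This gives $P(b;J)=P(b)$ for $b=\sum\lambda_iv_i$. By homogeneity and (F1), the same holds for all real $\lambda_1\ge\dots\ge\lambda_q\ge0$.

As $G_j$ splits in $G_l$, some twin class at $G_j$ contains two twin classes $K\ne K'$ at $G_l$. Take $b=v_1+\dots+v_l$. The facet of $P(b)=P(b;J)$ that corresponds to $K'$ must be defined by an inequality that has not been dropped. So there is an index $i'\in K'\setminus J$.

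Now take $\bar b=\lambda_1v_1+\dots+\lambda_jv_j\in\relint G_j$. The inequalities $x_i\ge0$, $i\in K$, are strict in the relative interior of $P(\bar b)=P(\bar b;J)$. Dropping them therefore preserves the affine hull. On that hull, each of them is a positive multiple of $x_{i'}\ge0$. Hence $P(\bar b;J\cup K)=P(\bar b)$. Since $b(\lambda)+Az=\bar b+O(\lambda_{j+1})$, fact (F1) shows that all coordinates are at least $-O(\lambda_{j+1})$ on
\[
Q=P(b(\lambda)+Az;J\cup K).
\]

Fix $u^0\in\N^n$ with support $F(G_j)\supseteq K$ and $Au^0=m(v_1+\dots+v_j)$ for an integer $m\geq1$. For a suitable positive integer $s=O(\lambda_{j+1})$ we get
\[
Q+su^0\subseteq P(b(\lambda^+)+Az;J),\qquad\lambda^+=\lambda+sm(e_1+\dots+e_j).
\]
By \eqref{eq:relax} and \eqref{eq:down}, $Q$ has at most $\phi(\lambda^+)\le(1+Cy_j)\phi(\lambda)$ integer points. Finally, $Q$ contains $IP(b(\lambda)+Az+Au)-u$.
\end{proof}

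A box $\Lambda(\tau)$ has $O(L)$ points, where $L=L_1\cdots L_q=2^{\omega\,r\cdot\tau-\delta\cdot\tau}$. Let $j$, $l$ and $K$ be as in Lemma \ref{lem:split}. By \eqref{eq:count}, only $O(2^{-\tau_j}L)$ points of the box satisfy $\phi(\lambda)<k\le(1+C2^{-\tau_j})\phi(\lambda)$. For these we keep the pieces \eqref{eq:basic}.

For every other point with $\phi(\lambda)<k$, the larger set $b(\lambda)+Az+A\N^{J\cup K}$ is a piece. Group these points $b(\lambda)$ into classes modulo $\Z w_K$. Since $w_K\in A\N^K$, the piece of the first point of a class contains the pieces of all the others. The vector $w_K$ has a nonzero coordinate among $v_1,\dots,v_l$. So the number of classes is $O(L/L_l)=O(2^{-\tau_l}L)$.

Let $\chi(\tau)$ be the maximum of $\min(\tau_j,\tau_l)$ over all critical $j<l$ such that $G_j$ splits in $G_l$. Put $\chi(\tau)=0$ if there is no such pair. We have covered the contribution of $\Lambda(\tau)$ by
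\[
O\big(2^{\omega\,r\cdot\tau-\delta\cdot\tau-\chi(\tau)}\big)
\]
pieces. Only boxes with $r\cdot\tau\le\log_2k+O(1)$ matter.

The critical indices with $\tau_j>\chi(\tau)$ give a chain without splitting, so there are at most $\gamma$ of them. Hence, for given values of $r\cdot\tau$, of $\chi$, and of the non-critical $\tau_j$, there are $O((1+\chi)^q(\log k)^{\gamma-1})$ boxes. Summing over these data gives $\sigma_k=O(k^\omega(\log k)^{\gamma-1})$.

\subsection{The lower bound}

Take a chain of $\gamma$ faces that attain $\omega$ and do not split, and a cell for it as in Lemma \ref{lem:cells}(b). Write the chain as $(G_j)_{j\in\Theta}$, so that $q\in\Theta$. Let $\Lambda^*$ consist of the $\lambda\in\Lambda$ such that $y_j\le1/2$ for all $j$, $y_j\ge1/4$ for $j\notin\Theta$, and $\lambda_q$ exceeds a sufficiently large constant.

We claim that there is $c>0$ such that, for each $\lambda\in\Lambda^*$ and each twin class $K$ at $G_q$,
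\begin{equation}\label{eq:grow}
\phi(b(\lambda)+Au)\ge(1+c)\,\phi(\lambda)\quad\text{for some }u\in\N^K .
\end{equation}
Let $j\in\Theta$ be least such that $K$ meets $F(G_j)$. Since $E(G_j)\subseteq E(G_q)$ and there is no splitting, $K$ is a twin class at $G_j$. Take $w_K=Au^K\in\lin G_j$ with $u^K\in\N^K$, and an index $i$ with $u^K_i\ge1$.

Let $c'>0$ be a small constant. For integers $0\le s\le c'\lambda_j$, the point $b(\lambda)+sw_K$ lies in the cell and has parameters comparable to $\lambda$. By \eqref{eq:rij} and \eqref{eq:mono}, at these points
\[
f_i\asymp\phi(\lambda)\prod_{l\in\Theta,\ l\ge j}y_l\asymp\phi(\lambda)/\lambda_j .
\]
Moreover $\phi(b+w_K)-\phi(b)\ge f_i(b+w_K)$ for every $b$, because no point of $u^K+IP(b)$ has $x_i=0$. Adding these increments over $s$ proves \eqref{eq:grow}.

Call $b(\lambda)$ \emph{good} if $\lambda\in\Lambda^*$ and $k/(1+c)\le\phi(\lambda)<k$. We show that a piece $p+A\N^J$ contains at most one good point. Suppose it contains good points $b=p+Az$ and $b'=p+Az'$, with $z,z'\in\N^J$. By \eqref{eq:grow}, $J$ contains no twin class at $G_q$. Since $p\in\cone(A)$, both $z$ and $z'$ are supported on $F(G_q)$.

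Every $x\in P(b+Az')$ is supported on $F(G_q)$, so $x-z'$ lies in the affine hull of $P(b)$. It satisfies the inequalities with index outside $J$, and these include one for each facet of $P(b)$. Hence $P(b+Az')=P(b)+z'$. In the same way $P(b'+Az)=P(b')+z$. But $b+Az'=b'+Az$. Taking coordinatewise minima gives $z'=z$, and so $b=b'$.

It remains to count the good points. Let $y^*\in Y$ have entries $0$ on $\Theta$ and $1/3$ elsewhere. On a small neighbourhood of $y^*$, the function $U(y)\prod_{j\notin\Theta}y_j^{-r_j}$ varies by a factor less than $(1+c)^{1/2}$. Put $\tau_j=-\log y_j$. A point of $\Lambda^*$ is then good if $y$ lies in this neighbourhood and $\sum_{j\in\Theta}r_j\tau_j-\log k$ lies in a suitable fixed interval.

We have $d\lambda=\exp(\sum_jj\tau_j)\,d\tau$, and $j=\omega r_j$ for $j\in\Theta$. So these conditions define a region of volume $\asymp k^\omega(\log k)^{\gamma-1}$. This remains true if we shrink the neighbourhood and the interval and require $\lambda_q\ge\log k$. Rounding a point of the smaller region changes each $\tau_j$ by $o(1)$, and so gives a good point. Hence $\sigma_k\gg k^\omega(\log k)^{\gamma-1}$. Theorem \ref{thm:holes} is proved. \qed

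\section{Proof of Corollary \ref{cor} and examples}\label{sec:ex}

We start with (b). For any face $G$ we have $E(G)\neq0$, so $F(G)$ has at least $d+1$ elements. The corresponding columns span $\R^d$ and lie in a face of $\cone(A)$, which must be the whole cone. So $F(G)=\{1,\dots,n\}$ and $r(G)=n-d$. The kernel vectors vanishing in two given coordinates form a space of dimension $n-d-2$. Hence all twin classes are singletons. Lemma \ref{lem:full} now shows that $\lin M$ contains every column, so $\dim M=d$. Thus $M$ is the only face attaining $\alpha=(d-1)/(n-d)$ or $\omega=d/(n-d)$, and (b) follows.

For (a), observe that $r(G)=1$ forces $\dim G=1$. Indeed, let $E(G)=\R u$ and $b\in\relint G$. Then $P(b)$ is a segment whose endpoints have disjoint supports, so $b$ is a multiple of $Au^+$. All other faces have $r(G)\ge2$ and $\dim G\le d$. Hence
\[
\alpha\le(d-1)/2,\qquad\omega\le\max(1,d/2).
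\]
The value $(d-1)/2$ of $\alpha$ can be attained only at a face of dimension $d$, and then $\beta=1$. For $d\ge3$ the same holds for $\omega=d/2$ and $\gamma$. For $d\le2$ we use $\gamma\le d$. This proves the upper bounds.

By (b), the $d\times(d+2)$ matrix with columns $(1,i,\dots,i^{d-1})^T$ attains all of them, except the bound for $\sigma_k$ when $d\le2$. That bound is attained by the block diagonal matrix with $d$ blocks $(1\ 1)$. \qed

\medskip\noindent\emph{Powers of the logarithm.}
Let $A$ be block diagonal, with two blocks $(1\ 1)$ and $m$ blocks $(1\ 1\ 1)$. Then $M$ is the non-negative orthant. A face that involves $e$ blocks of the first kind and $l$ of the second has dimension $e+l$, and $r(G)=e+2l$. The ratio $(e+l-1)/(e+2l)$ is at most $1/2$, with equality exactly when $e=2$. Hence $\mu_k\sim c\sqrt k\,(\log k)^m$. For $m=0$ the generators are the minimal solutions of $(b_1+1)(b_2+1)\ge k$, and $c=2$.

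\medskip\noindent\emph{Contingency tables.}
Let $A$ compute the row and column sums of a table with at least two rows and at least three columns. The nonzero faces of $\cone(A)$ correspond to subtables. If $F(G)$ is an $l\times l'$ subtable, then $r(G)=(l-1)(l'-1)$ and $\dim G\le l+l'-1$. A $2\times2$ subtable gives $\dim G=1$. A $2\times3$ subtable has no distinct twins, so its full face has dimension $4$ by Lemma \ref{lem:full}. Larger subtables give smaller ratios. Thus, for every such format,
\[
\mu_k\sim c\,k^{3/2},\qquad\nu_k\sim c\,k^{5/2},\qquad\sigma_k\asymp k^2 .
\]

\section{Proof of Theorem \ref{thm:gf}: Generating functions}

Write $a_I=\sum_{i\in I}a_i$. The coefficient of $t^b$ in $H_k$ is the sum of $(-1)^{|I|}$ over all $I\subseteq\{1,\dots,n\}$ with $\phi(b-a_I)\ge k$. It equals $1$ at each generator, so $H_k$ has at least $\mu_k$ terms.

Conversely, suppose the coefficient is nonzero and $k$ is large. Fix $i$ and pair each $I\not\ni i$ with $I\cup\{i\}$. Some pair does not cancel. So for some $I\not\ni i$, the vector $b'=b-a_I$ satisfies $\phi(b'-a_i)<k\le\phi(b')$. In particular $f_i(b)\ge f_i(b')>0$. As $i$ was arbitrary, $b$ is tight.

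Now choose $i$ such that $x_i\gg|b|$ for some $x\in P(b)$, and take the corresponding $b'$. By (F1) and (F2), $IP(b')$ is at Hausdorff distance $O(1)$ from $P(b)$. Its coordinatewise minimum $z$ is therefore $O(1)$, and $z_i=0$. The tight vector $b'-Az$ has the same values of $\phi$ and $f_i$ as $b'$. It lies in $S_k$ by Lemma \ref{lem:inshell}. Thus every exponent of $H_k$ is within $O(1)$ of $S_k$, and Lemma \ref{lem:shell} bounds the number of terms by $O(N_k)$.

For the algorithm, note that the cells and the quasi-polynomials describing $\phi$ depend only on $A$. For each cell, run through the $O((\log k)^q)$ boxes with $r\cdot\tau=\log_2k+O(1)$. By \eqref{eq:box}, each box offers $O(k^\alpha)$ choices of $(\lambda_2,\dots,\lambda_q)$. By \eqref{eq:up}, $\phi$ increases with $\lambda_1$ along each residue class modulo $m$, so bisection finds the values of $\lambda_1$ that give points of $S_k$. Testing \eqref{eq:gen} on $S_k$ yields the generators. Evaluating the coefficients within bounded distance of $S_k$ yields $H_k$. All numbers involved have $O(\log k)$ bits. \qed

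\end{document}
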